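\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\title{Hochschild homology of certain Soergel bimodules\\ via the Sylvester matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\def\C{\mathbb{C}}
\def\pf{\noindent\textbf{Proof:}\ }
\def\eop{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}
\maketitle
\begin{abstract}
We give short proofs of Sto\v si\'c's theorems on the Soergel bimodule $B=R_{k,l}\otimes_{k+l}R_{k,l}$. The defining
relations of $B$ are the rows of a Sylvester matrix, and in suitable variables their leading monomials are pairwise
coprime. The explicit bimodule map $R_{k,l}\to B$ then comes from Cramer's rule, and its uniqueness from division of
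polynomials. The same observation gives the Hochschild homology of $B$. We also recover the description of this homology by
determinantal ideals, and refine it to a filtration of modules.
\end{abstract}

\section{Introduction}

Soergel bimodules \cite{soergel} are built by tensoring rings of partially symmetric polynomials, and they provide an algebraic
model for Kazhdan--Lusztig theory. They entered knot theory through Rouquier's complexes for braids \cite{rouq}, from which
Khovanov \cite{kh} obtained the triply graded link homology by applying Hochschild homology. Mackaay, Sto\v si\'c and Vaz
\cite{msv} carried the construction over to links colored by 1 and 2, and Webster and Williamson \cite{ww2} to arbitrary colors.

A basic object of the colored theory is the bimodule $B=R_{k,l}\otimes_{k+l}R_{k,l}$, about which Sto\v si\'c \cite{st} proved
two theorems. The first gives a bimodule map $\Delta:R_{k,l}\to B$ of degree $2kl$ in terms of Schur polynomials, and says that
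up to a scalar it is the only one of degree at most $2kl$. The second expresses the Hochschild homology of $B$ through certain
determinantal ideals, and implies a digon relation. The proofs in \cite{st} evaluate a determinant of differences of hook Schur
polynomials, compare Hilbert series after eliminating variables, and finish with free resolutions of the ideals and a triple sum
of quantum binomials.

Other routes to the first theorem are known. The usual one treats $R_{k+l}\subset R_{k,l}$ as a Frobenius extension, as is done
for special $k,l$ in \cite{msv}. It is quick once one has the Schur bases of $R_{k,l}$ over $R_{k+l}$, the trace, and the
orthogonality of the bases (see \cite{lascoux,wu}), but the work lies in these facts. Uniqueness statements of this kind also
follow from Williamson's Hom formula \cite{wil}, or from categorified quantum $\mathfrak{sl}_2$ \cite[Appendix B]{hrw}. Finally,
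one can apply the duality theory of complete intersections \cite{wiebe,ss}, which shows by comparing Koszul complexes that the
annihilator of the diagonal is generated by a determinant.\\

In this paper we prove the first theorem from the definitions, using only determinants and division of polynomials. The
proof needs no basis, trace or orthogonality relation, no homological algebra, and not even the freeness of $R_{k,l}$ over
$R_{k+l}$. It rests on the observation that the $k+l$ relations of $B$ have pairwise coprime leading monomials, each a
variable or a product of two variables. This forces the leading monomial of the image of $1$ under any bimodule map to be
divisible by one fixed monomial of degree $2kl$. The same observation shows that the relations form a regular sequence, and the
homology and the digon relation follow in a few lines. The determinantal ideals are then produced by one induction in an exterior
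algebra, with no Hilbert series and no quantum binomial identities. Only in this second part do we quote results, namely two
textbook facts stated in Section~\ref{5}.

Several of the ingredients have earlier sources. Lemma~\ref{coprime} is Buchberger's first criterion \cite{clo}. The monomial
order of Lemma~\ref{leading} is a variant of the one that Ko\v sir and Sethuraman \cite{ks} used for determinants over truncated
polynomial rings; theirs is the closest argument that we know. Cramer's rule is used as in \cite{wiebe,ss}, and the expansion of
the Sylvester determinant is a form of the dual Cauchy identity \cite[I.4]{mac}. Computing Tor from either of two Koszul
resolutions is a standard device, and an answer of the same shape appears in \cite{ww1} for smooth Schubert varieties. The
induction in Section~\ref{5} proves a form of the de Rham--Saito division lemma \cite{saito}. What we add is the application of
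leading monomials to $B$, and of the division lemma to the ideals of \cite{st}.

Section~\ref{2} fixes the conventions for Schur polynomials and leading monomials. In Section~\ref{3} we present $B$ by
generators and relations and find the leading monomials. Section~\ref{4} treats the bimodule map, and Section~\ref{5} the
homology. The two theorems and the corollary are numbered as in \cite{st}.

\section{Schur polynomials and leading monomials}\label{2}

Fix $k,l\ge 1$ and put $n=k+l$. Let $R_{k,l}$ and $R_{k+l}$ be the subrings of $\C[z_1,\ldots,z_n]$, $\deg z_i=2$, of invariants
of $S_k\times S_l$ and of $S_n$. Then $R_{k,l}$ is the polynomial ring
$$R'=\C[x_1,\ldots,x_k,y_1,\ldots,y_l],\qquad \deg x_i=\deg y_i=2i,$$
where $x_i$ and $y_i$ are the elementary symmetric polynomials in the first $k$ and in the last $l$ variables. We set
$x_0=y_0=1$, and all other $x_i,y_i$ with index out of range are zero. The subring $R_{k+l}$ is generated by the sums
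$\sum_j x_jy_{m-j}$, $m=1,\ldots,n$. An upward shift of the grading by $i$ is written $\{i\}$, and $\qdim$ is the graded dimension.

Let $\bar\lambda$ denote the conjugate of a partition $\lambda$, and $|\lambda|$ the sum of its parts. As in \cite{st}, Schur
polynomials are given by Giambelli's determinant
\begin{equation}\label{giam}
\pi_\lambda(x)=\det\,(x_{\bar\lambda_i+j-i})_{i,j},
\end{equation}
taken of any size at least $\lambda_1$, and likewise for $\pi_\lambda(y)$. The determinant vanishes if $\lambda$ has more than $k$
parts. Put $h_p=\pi_{(p)}$. Expanding the determinant of a hook along its first column gives
\begin{equation}\label{hook}
\pi_{p+1,1^{b-1}}(x)+\pi_{p,1^{b}}(x)=h_p(x)\,x_b,\qquad p,b\ge 1.
\end{equation}

Now take any polynomial ring whose variables have positive degrees and are written in a list. We use the reverse lexicographic
order: of two monomials of the same degree, the greater has the smaller exponent at the last variable where they differ. The
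greatest monomial of a nonzero homogeneous polynomial $g$ is denoted by $\lm(g)$, so that $\lm(gh)=\lm(g)\lm(h)$.

Let $r_1,\ldots,r_n$ be nonconstant homogeneous polynomials. A polynomial is \emph{reduced} if none of its monomials is divisible
by any $\lm(r_m)$. Modulo $\langle r_1,\ldots,r_n\rangle$ every homogeneous polynomial is congruent to a reduced one of the same
degree, since a monomial divisible by $\lm(r_m)$ can be traded for smaller ones.

\begin{lemma}\label{coprime}
Suppose that $\lm(r_1),\ldots,\lm(r_n)$ are pairwise coprime. Then one of them divides the leading monomial of any given nonzero
homogeneous element of $\langle r_1,\ldots,r_n\rangle$. Moreover, $r_1,\ldots,r_n$ is a regular sequence.
\end{lemma}

\pf We use induction on $n$, starting from $n=0$. A homogeneous element of the ideal can be written as $g+ar_n$, where
$g\in\langle r_1,\ldots,r_{n-1}\rangle$ and $a$ is reduced with respect to $r_1,\ldots,r_{n-1}$. We may suppose $a\ne0$. By
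coprimality, none of $\lm(r_1),\ldots,\lm(r_{n-1})$ divides $\lm(ar_n)$, whereas one of them divides $\lm(g)$ if $g\ne 0$. So the
leading terms cannot cancel. Thus $g+ar_n\ne0$, which proves regularity, and its leading monomial is $\lm(g)$ or
$\lm(a)\lm(r_n)$. \eop

\section{The relations of the bimodule and its Koszul complex}\label{3}

Let $R=\C[x,y,x',y']$, where the primed variables are a second copy of the unprimed ones. Sending $p\otimes q$ to
$p(x,y)q(x',y')$ identifies $B=R_{k,l}\otimes_{R_{k+l}}R_{k,l}$ with $P=R/I$, where $I$ is generated by
$$r_m=\sum_j\,(x_jy_{m-j}-x'_jy'_{m-j}),\qquad m=1,\ldots,n.$$
We introduce the $n$ \emph{differences}
$$u_a=y_a-y'_a\quad(1\le a\le l),\qquad v_b=x_b-x'_b\quad(1\le b\le k),$$
and take $x,y',u,v$ as the variables of $R$. Note that $R/\langle u,v\rangle=R'$. The relations become
\begin{equation}\label{rel}
r_m=\sum_{a=1}^l x_{m-a}\,u_a+\sum_{b=1}^k y'_{m-b}\,v_b .
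\end{equation}
In other words, $r=S\binom{u}{v}$, where $S=[\,x_{m-a}\mid y'_{m-b}\,]$ is the $n\times n$ Sylvester matrix. For $k=l=2$, with the
variables listed as $v_1,x_1,u_1,y'_1,v_2,x_2,u_2,y'_2$ and the leading monomials underlined, the relations are
$$\begin{array}{ll}
r_1=\underline{v_1}+u_1, & r_2=\underline{x_1u_1}+y'_1v_1+v_2+u_2,\\[3pt]
r_3=\underline{y'_1v_2}+x_2u_1+x_1u_2+y'_2v_1,\qquad & r_4=\underline{x_2u_2}+y'_2v_2 .
\end{array}$$
The general case follows the same pattern.

\begin{lemma}\label{leading}
Let $e=k-l\ge0$. List the variables as $x_1,\ldots,x_e,v_1,\ldots,v_e$, followed by the quadruples
$v_{e+a},\,x_{e+a},\,u_a,\,y'_a$ for $a=1,\ldots,l$. Then
$$\lm(r_m)=v_m\quad(m\le e),\qquad \lm(r_{e+2a-1})=y'_{a-1}v_{e+a},\qquad \lm(r_{e+2a})=x_{e+a}u_a .$$
In particular, the leading monomials are pairwise coprime.
\end{lemma}

\pf Each of these monomials occurs in its relation, so it is enough to find a later variable in every other term. For $m\le e$,
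every other term contains some $u_a$ or $y'_a$ with $a\ge1$. The terms of $r_{e+p}$ are $x_{e+i}u_j$ and $y'_iv_{e+j}$ with
$i+j=p$. Apart from the claimed leading term, they satisfy the following.
$$\begin{array}{c|c|c}
 & x_{e+i}u_j & y'_iv_{e+j}\\ \hline
p=2a-1 & i\ge a\ \text{ or }\ j\ge a & i\ge a\ \text{ or }\ j>a\\
p=2a & i>a\ \text{ or }\ j>a & i\ge a\ \text{ or }\ j>a
\end{array}$$
In the first line this gives a variable after $v_{e+a}$, and in the second a variable after $u_a$. \eop

Exchanging $x,x'$ with $y,y'$ exchanges $k$ and $l$, while preserving the relations and the set of differences. So the two lemmas
show that $r_1,\ldots,r_n$ is a regular sequence for all $k$ and $l$.

For a sequence $g$ of homogeneous elements of $R$ and a graded $R$-module $V$, the Koszul complex $K(g;V)$ is the tensor product
over $R$ of $V$ and the complexes
$$0\longrightarrow R\{\deg g_i-1\}\xrightarrow{\ g_i\ }R\longrightarrow 0,$$
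placed in cohomological degrees $-1$ and $0$. The Hochschild homology of $B$ is the homology of $K(u,v;P)$. The second theorem of
\cite{st} concerns its essential part, the complex $\mathcal C=K(u;P)$, whose homology groups we denote by $H_{-i}$.

\section{The bimodule map}\label{4}

For a partition $\alpha$ with $l\ge\alpha_1\ge\cdots\ge\alpha_k\ge0$, let $\alpha^*=(l-\alpha_k,\ldots,l-\alpha_1)$.

\begin{theorem}[Sto\v si\'c]\label{T1}
There is a nonzero bimodule map $\Delta:R_{k,l}\to R_{k,l}\otimes_{k+l}R_{k,l}$ with
\begin{equation}\label{delta}
\Delta(1)=\sum_{l\ge\alpha_1\ge\cdots\ge\alpha_k\ge0}(-1)^{|\alpha|}\,\pi_\alpha(x)\otimes\pi_{\overline{\alpha^*}}(y).
\end{equation}
Every bimodule map of degree $2kl$ is a scalar multiple of $\Delta$, and every bimodule map of smaller degree is zero.
\end{theorem}

\pf Call $g\in R$ \emph{central} if $dg\in I$ for every difference $d$. Evaluation at $1$ identifies the bimodule maps with the
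classes of central polynomials in $P$.

\medskip
\textit{Existence:}\quad Multiplying $r=S\binom{u}{v}$ by the adjugate of $S$ shows that $f=\det S$ is central. We expand $f$
along the first $l$ columns. The choices of rows $m_1<\cdots<m_l$ correspond to the partitions in (\ref{delta}) by
$\bar\alpha=(m_l-l,\ldots,m_1-1)$, and the Laplace sign is $(-1)^{|\alpha|}$. The remaining rows $m'_1<\cdots<m'_k$ satisfy
$$m'_b-b=\sharp\{a\mid m_a<m'_b\}=\sharp\{a\mid m_a-a<b\}=l-\alpha_b,$$
so that $\alpha^*=(m'_k-k,\ldots,m'_1-1)$. When rows and columns are both read backwards, the two complementary minors are the
determinants (\ref{giam}) for $\pi_\alpha(x)$ and $\pi_{\overline{\alpha^*}}(y')$. Hence $f$ represents (\ref{delta}), and has
degree $2kl$. It involves only $x$ and $y'$, and equals $(y'_l)^k$ when $x_1=\cdots=x_k=0$. Since $I\subset\langle u,v\rangle$, it
follows that $f\notin I$.

\medskip
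\textit{Uniqueness:}\quad The dimension of the space of bimodule maps of a given degree is symmetric in $k$ and $l$, so let
$k\ge l$. By Lemma~\ref{leading} we can write $\lm(r_m)=c_md_m$, where $d_m$ is a difference and
$$c:=c_1\cdots c_n=\prod_{a=1}^l y'_{a-1}x_{e+a},\qquad \deg c=2\sum_{a=1}^l(e+2a-1)=2kl.$$
A bimodule map of a given degree is represented by a reduced homogeneous central polynomial $g$. Suppose $g\ne0$. Since
$d_mg\in I$, Lemma~\ref{coprime} shows that some $c_id_i$ divides $d_m\lm(g)$. If $i\ne m$, then $c_id_i$ is coprime to $d_m$ and
divides $\lm(g)$, which is impossible as $g$ is reduced. So $i=m$, and $c_m$ divides $\lm(g)$. This holds for every $m$, and
therefore
$$c\ \text{ divides }\ \lm(g).$$
Thus $\deg g\ge2kl$, and $\lm(g)=c$ if $\deg g=2kl$. This applies to $f$, which is reduced because it contains no differences. So
in degree $2kl$ we can choose a scalar $\lambda$ such that $c$ does not occur in $g-\lambda f$. Being reduced and central,
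$g-\lambda f$ is then zero. \eop

\section{Hochschild homology of the bimodule $B$}\label{5}

We first recall the ideals of \cite{st}, which are defined for $k\ge l$. Let $M$ be the following $k\times k$ matrix over $R'$. Its
first $l$ rows are
\begin{equation}\label{rows}
\big(\pi_{p,1^{b-1}}(y)-\pi_{p,1^{b-1}}(x)\big)_{b=1,\ldots,k},\qquad p=l,l-1,\ldots,1,
\end{equation}
and its last $k-l$ rows are the successive shifts of $(1,y_1,\ldots,y_l,0,\ldots,0)$. For $1\le j\le l$, the ideal $I_j\subset R'$ is
generated by the maximal minors of the last $k-l+j$ rows of $M$.

We use two standard facts about a polynomial ring. First, the Koszul complex of a regular sequence is a free resolution of the
quotient ring \cite[Corollary 17.5]{eis}. Second, if $\mathfrak p$ is an associated prime of a finitely generated module $Q$, then
its height is at most the projective dimension of $Q$:
\begin{equation}\label{AB}
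\hgt\mathfrak p\le\pd Q.
\end{equation}
This is the Auslander--Buchsbaum formula \cite[Theorem 19.9]{eis}, applied to the module $Q_{\mathfrak p}$ of depth zero.

\begin{theorem}\label{T2}
{\rm (a)} As a graded $R'$-module, the homology of $\mathcal C$ is $R'\otimes\Lambda(\theta_1,\ldots,\theta_l)$, where $\theta_a$ has
cohomological degree $-1$ and degree $2k+2a-1$. In particular, $H_0\simeq R'$.

{\rm (b)} Let $k\ge l\ge i>0$. Then, as graded vector spaces,
\begin{equation}\label{sum}
H_{-i}\simeq\bigoplus_{1\le\alpha_1<\cdots<\alpha_i\le l}I_{l+1-\alpha_1}\{2(\alpha_1+\cdots+\alpha_i)-i\}.
\end{equation}
More precisely, these summands are the successive quotients of a filtration of $H_{-i}$ by graded $R'$-submodules.
\end{theorem}

\pf (a) Both $u$ and $r$ are regular sequences in $R$. Computing $\mathrm{Tor}^R(R/\langle u\rangle,P)$ from either Koszul
resolution, we see that $\mathcal C$ has the same homology as $K(r;R/\langle u\rangle)$. In $R/\langle u\rangle=R'[v]$ we have
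$r_m=\sum_b y_{m-b}v_b$. Since $y_0=1$, subtracting homogeneous multiples of earlier terms turns this sequence into
$v_1,\ldots,v_k,0,\ldots,0$. Such operations are changes of basis in the Koszul complex. The first $k$ terms give a resolution of
$R'$. The $l$ zeros, which stand in degrees $2(k+1),\ldots,2(k+l)$, give $\theta_1,\ldots,\theta_l$.

\medskip
(b) Let $s$ be a variable of degree $2$, and put
$$X=\sum_{b=0}^k x_bs^{k-b},\qquad Y=\sum_{a=0}^l y_as^{l-a},\qquad E=R'[s]/\langle Y\rangle .$$
The $R'$-module $E$ is free with basis $1,s,\ldots,s^{l-1}$. Let $\phi_j=s^{j-1}X\in E$ and
$\omega_j=\phi_1\wedge\cdots\wedge\phi_j\in\Lambda^jE$, with $\omega_0=1$.

\medskip
\textit{The ideals:}\quad We claim that $I_j$ is generated by the coordinates of $\omega_j$, and that $\hgt I_j>l-j$.

Read a row $(w_1,\ldots,w_k)$ of $M$ as the polynomial $\sum_b w_bs^{k-b}$. The last $k-l$ rows become $s^aY$, $0\le a<k-l$, and
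together with $1,\ldots,s^{l-1}$ they form a basis of the polynomials of degree less than $k$ in $s$. So $I_j$ is generated by the
coordinates of $\rho_1\wedge\cdots\wedge\rho_j$, where $\rho_p\in E$ is the class of the row (\ref{rows}). By (\ref{hook}), and since
$Y=0$ in $E$,
$$\rho_1=-X,\qquad \rho_{p+1}+s\rho_p=h_p(y)s^{k-l}Y-h_p(x)X=-h_p(x)X .$$
Thus $\rho_p$ is $\pm\phi_p$ plus a combination of $\phi_1,\ldots,\phi_{p-1}$, and $\rho_1\wedge\cdots\wedge\rho_j=\pm\omega_j$.

At a point of $\C^n$ where $\omega_j$ vanishes, $Y$ divides $UX$ for some nonzero $U\in\C[s]$ of degree less than $j$ in $s$. Hence
$X=GX_1$ and $Y=GY_1$ with $G,X_1,Y_1$ monic and $G$ of degree $l-j+1$ in $s$. Such triples form an affine space of dimension
$n-(l-j+1)$, which gives the bound on the height.

\medskip
\textit{The filtration:}\quad For $0\le j\le m\le l$ let $L^m_j=\omega_j\wedge\Lambda^{m-j}E$, and let $L^m_{m+1}=0$. Then
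$$\Lambda^mE=L^m_0\supset L^m_1\supset\cdots\supset L^m_{m+1}=0,\qquad L^l_j\simeq I_j\{l(l-1)\}\quad(1\le j\le l).$$
For $1\le j\le m+1\le l$, exterior multiplication by $\phi_j$ induces a surjection
\begin{equation}\label{div}
L^m_{j-1}/L^m_j\longrightarrow L^{m+1}_j\{-2(k+j-1)\}.
\end{equation}
We show by induction on $m$ that $\pd L^m_j\le m-j$ for $0\le j\le m$, and that the maps (\ref{div}) are isomorphisms. The bound
always holds for the free module $L^m_0$, and so it holds for $m=0$.

Assume the bounds for some $m<l$. Then the source of (\ref{div}) has projective dimension at most $m+1-j$. If the kernel is
nonzero, let $\mathfrak p$ be an associated prime of it. By (\ref{AB}) we have $\hgt\mathfrak p\le m+1-j\le l-j$, so $\mathfrak p$
does not contain $I_j$. Hence $\phi_1,\ldots,\phi_j$ are part of a basis of $E_{\mathfrak p}$. In this basis, an element of
$(L^m_{j-1})_{\mathfrak p}$ is killed by $\phi_j$ only if each of its exterior monomials contains $\phi_j$, that is, only if it lies
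in $(L^m_j)_{\mathfrak p}$. So the kernel vanishes at $\mathfrak p$, a contradiction. Therefore (\ref{div}) is an isomorphism, and
this also gives the bounds for $m+1$.

Thus, for $m<l$, the module $L^m_j$ is filtered by shifts of the modules $L^{m+1}_{j'}$ with $j<j'\le m+1$. Applying this $i$ times
to $L^{l-i}_0$, we obtain a filtration of $\Lambda^{l-i}E$ with quotients
\begin{equation}\label{quot}
I_{j_i}\Big\{l(l-1)-2\sum_{p=1}^i(k+j_p-1)\Big\},\qquad 1\le j_1<\cdots<j_i\le l .
\end{equation}

Finally, put $\delta=i(2n-1)-l(l-1)$. The basis element of $\Lambda^{l-i}E\{\delta\}$ that omits $s^{l-a_1},\ldots,s^{l-a_i}$ has
degree $\sum_p(2k+2a_p-1)$, so $\Lambda^{l-i}E\{\delta\}\simeq H_{-i}$ by (a). After the shift by $\delta$ and the substitution
$\alpha_p=l+1-j_{i+1-p}$, the modules (\ref{quot}) become the summands of (\ref{sum}). \eop

\begin{remark}
Formula (\ref{sum}), together with $H_0\simeq R'$, is Theorem 2 of \cite{st}. For $0<i<l$ it cannot be read as an isomorphism of
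$R'$-modules. Indeed, $H_{-i}$ is free, while $I_{l-1}$ occurs on the right. This ideal is proper, since it vanishes at the origin,
and has height at least $2$, so it is not projective. For $k<l$ the matrix $M$ is not defined, but (b) and its proof remain valid if
$I_j$ denotes the ideal of coordinates of $\omega_j$, which is $R'$ for $j\le l-k$.
\end{remark}

\begin{remark}
All the $r_m$ vanish modulo $\langle u,v\rangle$. So the proof of (a), with $u,v$ in place of $u$, shows that the whole Hochschild
homology of $B$ is $R'$ tensored with an exterior algebra on $n$ generators of degrees $1,3,\ldots,2n-1$.
\end{remark}

The digon relation (axiom A2 of \cite{msv}) needs only part (a). In \cite{st} its left-hand side is printed with $t^i$ in place of
$t^{-i}$.

\begin{corollary}
$$\sum_{i=0}^l(-1)^it^{-i}\qdim H_{-i}=\qdim R'\,\prod_{a=1}^l\big(1-t^{-1}q^{2k+2a-1}\big).$$
\end{corollary}

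\pf In Theorem~\ref{T2}(a), the generator $\theta_a$ contributes the $a$-th factor. \eop

\end{document}
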